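\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs,bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Obs}{\mathcal O}
\newcommand{\Rem}{\mathcal R}
\newcommand{\dbar}{\bar d}
\newcommand{\one}{\mathbbm 1}

\title[Weakly dissipative Ornstein-Uhlenbeck equations]{Geometric control and diffraction for weakly dissipative Ornstein-Uhlenbeck equations}
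\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Ornstein-Uhlenbeck operators, Null-controllability, Geometric control condition, Minimal time, Gevrey regularity}
\subjclass[2020]{93B05, 93B07, 35R11, 35H10}

\begin{document}

\sloppy

\begin{abstract}
We determine when the hypoelliptic fractional Ornstein-Uhlenbeck equations are null-controllable on $\R^n$, in the regime where the order $2s$ of the diffusion is less than one. Up to the distinction between the interior and the closure of the control set, null-controllability in time $T$ is equivalent to the geometric control condition for the flow of the drift, with one exception. When the diffusion acts in a single direction and the drift has no real eigenvalue, the nonlocal tails of the diffusion reveal trajectories that never meet the control set, and the right condition is a weaker one, set in phase space. These results give exact minimal times, and answer a question of Alphonse and Bernier for $s<1/2$. We also show that they do not extend to $s=1/2$.
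\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This work is about the control system
\begin{equation}\label{eq:control}
\left\{\begin{array}{l}
\partial_tf(t,x)+\mathcal Pf(t,x)=h(t,x)\one_\omega(x),\quad t>0,\ x\in\R^n,\\[3pt]
f(0)=f_0\in L^2(\R^n),
\end{array}\right.
\end{equation}
in which $\omega\subset\R^n$ is a Borel set and $\mathcal P$ is the fractional Ornstein-Uhlenbeck operator
$$\mathcal P=\frac12\Tr^s(-Q\nabla_x^2)+\langle Bx,\nabla_x\rangle=\frac12|Q^{\frac12}D_x|^{2s}+\langle Bx,\nabla_x\rangle.$$
Here $s>0$, the $n\times n$ matrices $B$ and $Q$ are real, and $Q$ is symmetric positive semidefinite. The Kalman rank condition
\begin{equation}\label{eq:kalman}
\Rank\big[Q^{\frac12},BQ^{\frac12},\ldots,B^{n-1}Q^{\frac12}\big]=n
\end{equation}
is assumed throughout. It says that for each $\xi\neq0$, the analytic function $t\mapsto Qe^{-tB^T}\xi$ does not vanish identically. The main example is the fractional Kolmogorov operator $v\cdot\nabla_x+(-\Delta_v)^s$, a model for the Boltzmann equation without angular cutoff.

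Equation \eqref{eq:control} is \emph{null-controllable from $\omega$ in time $T$} if for every $f_0$, some $h\in L^2((0,T)\times\R^n)$ makes the mild solution vanish at time $T$. The infimum of these times is written $T_{\min}(\omega)\in[0,+\infty]$. The following facts are known. A set is called thick when its intersections with the balls of some fixed radius have measure bounded below.

\smallskip\noindent\textbf{1.} For $s>1/2$, P.~Alphonse and J.~Bernier \cite[Theorem 1.8]{AB} proved that $T_{\min}(\omega)=0$ for every thick set $\omega$. This extends \cite{BP} and the results \cite{EV,WWZZ} on the heat equation, for which thickness is also necessary.

\smallskip\noindent\textbf{2.} For $s=1$, K.~Beauchard, M.~Egidi and K.~Pravda-Starov \cite{BEP} found a necessary condition that involves the flow $e^{tB}$. P.~Alphonse and J.~Martin \cite{AM} showed that it characterizes approximate null-controllability with uniform cost. They point out that no characterization of exact null-controllability was known for these hypoelliptic equations, even on examples.

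\smallskip\noindent\textbf{3.} For $s<1/2$ and $B=0$, A.~Koenig \cite{K2} proved that $T_{\min}(\omega)=+\infty$ as soon as $\omega$ misses a ball. The same holds for $s=1/2$ on the circle \cite{K1}, see also \cite{HK}. The positive results of P.~Alphonse and A.~Koenig \cite{AK} concern equations without drift and dense sets, thick at every scale.

\smallskip
The null-controllability of \eqref{eq:control} for $0<s\le1/2$ is stated as an open problem in \cite[Remark 1.10]{AB}. The case $B=0$ suggests that it fails unless $\omega$ is dense. We show that this is not so, and we find the geometry that decides the question for all $s<1/2$ and all pairs $(B,Q)$ satisfying \eqref{eq:kalman}.

\subsection{Geometric control by the drift}
For $r>0$, the $r$-interior and the $r$-neighbourhood of $\omega$ are
$$\omega_{-r}=\big\{x:|\Ball(x,r)\setminus\omega|=0\big\},\qquad\omega_{+r}=\big\{x:|\Ball(x,r)\cap\omega|>0\big\}.$$
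The first set is closed and the second one is open. The next definition is the analogue for the drift of the condition of C.~Bardos, G.~Lebeau and J.~Rauch \cite{BLR} for waves.

\begin{dfn}
A Borel set $S\subset\R^n$ satisfies the \emph{geometric control condition} in time $T$ if
$$\inf_{x\in\R^n}\big|\{t\in[0,T]:e^{tB}x\in S\}\big|>0.$$
\end{dfn}

A trajectory $e^{tB}x$ of the drift carries frequencies $e^{-tB^T}\xi$. The longest time during which a frequency can avoid the degenerate directions of the diffusion is
$$T_*=\sup\big\{T>0:\exists\xi\in\R^n,\ \forall t\in[0,T],\ Qe^{-tB^T}\xi\neq0\big\}\in(0,+\infty].$$
We check in Lemma \ref{lem:Tstar} that $T_*=+\infty$, except when $Q$ has rank one and $B$ has no real eigenvalue.

\begin{thm}\label{thm:gcc}
Let $0<s<1/2$ and $T>0$.

\noindent$(i)$ If $\omega_{-r}$ satisfies the geometric control condition in time $T$ for some $r>0$, then \eqref{eq:control} is null-controllable from $\omega$ in time $T$.

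\noindent$(ii)$ If $T<T_*$ and \eqref{eq:control} is null-controllable from $\omega$ in time $T$, then $\omega_{+r}$ satisfies the geometric control condition in time $T$ for every $r>0$.
\end{thm}

Since $\omega_{+r}\subset(\omega_{+2r})_{-r}$ and $(\omega_{+r})_{+r}\subset\omega_{+2r}$, this yields an equivalence for $T<T_*$: \emph{the equation is null-controllable in time $T$ from all the sets $\omega_{+r}$ if and only if they all satisfy the geometric control condition in time $T$.} We are not aware of an earlier positive result for \eqref{eq:control} with $s<1/2$ and a control set that is not dense.

\begin{rk}
The neighbourhoods cannot be dropped from $(ii)$. Indeed, for $B=0$, the control sets built in \cite{AK} have a complement of positive measure.
\end{rk}

\subsection{Diffraction by a diffusion of rank one}
It remains to understand the times $T\geq T_*$. We assume in this subsection that $Q=bb^T$ with $b\in\R^n$, and we set
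$$\ell_\xi(t)=\langle b,e^{-tB^T}\xi\rangle.$$
The following picture motivates the result. When $\ell_\xi$ vanishes, the frequency of a wave packet crosses the singular set of the symbol $|\langle b,\xi\rangle|^{2s}$. At that instant the packet emits a tail along the whole line through its centre with direction $b$. We call this effect diffraction. The tail is only polynomially small in the frequency, and it can be observed.

\begin{thm}\label{thm:diff}
Let $0<s<1/2$, $T>0$ and $Q=bb^T$.

\noindent$(i)$ Assume that there are $r,R>0$ such that every $(x,\xi)\in\R^n\times\mathbb S^{n-1}$ has at least one of the following properties:
\begin{itemize}
\item[(a)] $\big|\{t\in[0,T]:e^{tB}x\in\omega_{-r}\}\big|\geq r$;
\item[(b)] $\ell_\xi$ changes sign at some $t_0\in[r,T-r]$, and for some $\sigma\in[-R,R]$,
$$e^{tB}x+\sigma e^{(t-t_0)B}b\in\omega_{-r}\quad\text{whenever }|t-t_0|\le r.$$
\end{itemize}
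Then \eqref{eq:control} is null-controllable from $\omega$ in time $T$.

\noindent$(ii)$ Assume that \eqref{eq:control} is null-controllable from $\omega$ in time $T$. Then for every $r>0$ there are $R,\delta>0$ such that for every $(x,\xi)\in\R^n\times\mathbb S^{n-1}$, the times $t\in[0,T]$ at which
\begin{itemize}
\item[(a$'$)] $e^{tB}x\in\omega_{+r}$, or
\item[(b$'$)] $|\ell_\xi(t)|<r$ and $e^{tB}x+\sigma b\in\omega_{+r}$ for some $\sigma\in[-R,R]$,
\end{itemize}
form a set of measure at least $\delta$.
\end{thm}

The conditions in $(i)$ and $(ii)$ are the open and the closed versions of one requirement. Each trajectory in phase space must either meet $\omega$, or see $\omega$ in the direction $b$ at a time when its frequency is orthogonal to $b$.

\begin{rk}\label{rk:moving}
The proofs of Theorems \ref{thm:gcc} and \ref{thm:diff} never use that $\omega$ is independent of time. Both statements hold for a moving support $\omega(t)$ with Borel graph, $\omega_{\pm r}$ being replaced by $\omega(t)_{\pm r}$. For instance, the fractional heat equation on $\R$ with $s<1/2$ has minimal time $1$ from $\omega(t)=(t,t+1)+2\mathbb Z$, whereas it is never null-controllable from $\omega(0)$. Moving supports are known to restore controllability for several other equations \cite{MRR,CRZ,BW}.
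\end{rk}

\subsection{Minimal times}
For $S\subset\R^n$, let $T(S)$ be the supremum of the times $T\geq0$ such that some trajectory $(e^{tB}x)_{0\le t\le T}$ lies in $S$, with $T(\emptyset)=0$.

\begin{cor}\label{cor:compact}
Let $0<s<1/2$ and let $K\subset\R^n$ be compact, with interior $K^\circ$. Then
$$\min\big(T(K^\circ),T_*\big)\le T_{\min}(\R^n\setminus K)\le\min\big(T(K),T_*\big).$$
\end{cor}

The two bounds are equal to $T_*$ when $0\in K^\circ$. They also agree for all but countably many of the closed balls with a given centre, since $T(K)$ is then a monotone function of the radius. The next two examples are justified in Section \ref{sec:times}.

\begin{ex}\label{ex:kolm}
Let $\mathcal P=v\cdot\nabla_x+(-\Delta_v)^s$ on $\R^{2d}$, with $s<1/2$. Then $T_{\min}(\omega)=+\infty$ for $\omega=\omega_0\times\R^d$ and for $\omega=\R^d\times\omega_0$, as soon as $\omega_0$ misses a ball. On the other hand, for $d=1$ and $\alpha>0$,
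$$T_{\min}\big(\{|v|<\alpha|x|\}\cup\Ball(0,1)\big)=2/\alpha,$$
although this set is not thick. The time $2/\alpha$ is the threshold of the necessary condition found in \cite{BEP} for the same cone and $s=1$.
\end{ex}

\begin{ex}\label{ex:harm}
Let $\mathcal P=v\cdot\nabla_x-x\cdot\nabla_v+(-\Delta_v)^s$ on $\R^{2d}$, with $s<1/2$. The three thick sets
$$\{|x|^2+|v|^2>1\},\qquad\{|v|>1\},\qquad\{|x|>1\}$$
all stay away from the equilibrium $(0,0)$, so that the geometric control condition always fails. For $d\geq2$, their minimal times are infinite. For $d=1$, they are equal to $\pi$, $\pi$ and $+\infty$ respectively.
\end{ex}

\subsection{The critical exponent}
We do not obtain a characterization for $s=1/2$. The next result shows that neither the theorem of \cite{AB} nor Theorem \ref{thm:gcc}$(i)$ extends to this case.

\begin{thm}\label{thm:crit}
Assume that $\omega$ misses a ball.

\noindent$(i)$ If $0<s\le1/2$, then $T_{\min}(\omega)>0$.

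\noindent$(ii)$ If $s=1/2$, and if $Q$ and $B+B^T$ are multiples of the identity, then $T_{\min}(\omega)=+\infty$.
\end{thm}

\begin{ex}
Let $\mathcal P=(-\Delta_x)^s+\langle x,\nabla_x\rangle$ and $\omega=\R^n\setminus\{1\le|x|\le2\}$. Corollary \ref{cor:compact}, Theorem \ref{thm:crit} and \cite[Theorem 1.8]{AB} give
$$T_{\min}(\omega)=\left\{\begin{array}{cl}\log2&\text{if }0<s<1/2,\\+\infty&\text{if }s=1/2,\\0&\text{if }s>1/2.\end{array}\right.$$
Thus controllability is not monotone in the strength of the diffusion. A viscosity of order one is also the singular case in the work \cite{BM} of I.~F.~Bugariu and S.~Micu, who treat a damped wave equation on an interval by the moment method.
\end{ex}

\subsubsection*{Outline of the work}
The Lebeau-Robbiano method of \cite{AB} is not available for $s<1/2$, because the dissipation $e^{-c|\xi|^{2s}}$ cannot compensate for the cost $e^{C|\xi|}$ of the spectral inequality. We use instead that this dissipation can be undone on some compactly supported functions.

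Section \ref{sec:frame} reduces the problem to an estimate for a backward equation, and Section \ref{sec:obs} proves the sufficient conditions. There, we use that an exponential weight of order less than one commutes with Gevrey cutoffs up to lower order terms, a principle that goes back to K.~Kajitani \cite{Ka}. The diffracted tails provide a weighted X-ray transform of the solution, and the vanishing of every $\ell_\xi$ is S.~S.~Orlov's completeness condition in tomography \cite{O}. Section \ref{sec:nec} proves the necessary conditions and Theorem \ref{thm:crit}. The use of wave packets follows \cite{K2}, and the continuation argument for $s=1/2$ is a dual form of the Runge argument of \cite{K1}. Minimal times are computed in Section \ref{sec:times}, and the time $T_*$ is studied in the appendix.

\subsubsection*{Notations}
\textbf{1.} $\Ball(x,r)$ is the open Euclidean ball, $|E|$ is the Lebesgue measure of a set $E$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For functions, $\|\cdot\|$ is the norm of $L^2(\R^n)$.

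\noindent\textbf{2.} We write $\widehat f(\xi)=\int e^{-i\langle x,\xi\rangle}f(x)\,dx$ and $\dbar\xi=(2\pi)^{-n}d\xi$. The Fourier multiplier with symbol $m$ is $m(D)$, and $\pi_N=\one_{\{|\xi|\le N\}}(D)$.

\noindent\textbf{3.} $\mathscr E$ is the space of functions in $L^2(\R^n)$ whose Fourier transform has compact support.

\noindent\textbf{4.} Once $T$ is fixed, $M=\max_{|t|\le T}\|e^{tB}\|\geq1$. When $Q=bb^T$, we set $b_t=e^{-tB}b$, so that $\ell_\xi(t)=\langle b_t,\xi\rangle$.

\section{Reduction to a moving frame}\label{sec:frame}

In this section, $0<s\le1/2$ and $T>0$.

\subsection{The observability estimate}
We introduce the symbols
$$a(t,\xi)=\frac12|Q^{\frac12}e^{-tB^T}\xi|^{2s},\qquad A(t,\xi)=\int_0^ta(\tau,\xi)\,d\tau,$$
and the sets $\Omega(t)=e^{-tB}\omega$ and $\Omega_r(t)=e^{-tB}\omega_{-r}$. For $t\in[0,T]$, we have $\Omega_r(t)\subset\Omega(t)$ up to a null set, and
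\begin{equation}\label{eq:incl}
\Omega_r(t)+\overline\Ball(0,\rho)\subset\Omega_{r'}(t)\quad\text{if }0<r'\le r-M\rho.
\end{equation}
To $w\in\mathscr E$ we always associate the solution $u(t)=e^{A(t,D)}w$ of the backward equation $\partial_tu=a(t,D)u$, and the quantities
$$\Obs(w)^2=\int_0^T\|u(t)\|^2_{L^2(\Omega(t))}\,dt,\qquad\Obs_r(w)^2=\int_0^T\|u(t)\|^2_{L^2(\Omega_r(t))}\,dt\le\Obs(w)^2.$$

\begin{lem}\label{lem:dual}
Equation \eqref{eq:control} is null-controllable from $\omega$ in time $T$ if and only if
\begin{equation}\label{eq:obs}
\exists C>0,\ \forall w\in\mathscr E,\quad\|w\|\le C\Obs(w).
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{AB}, the semigroup generated by $\mathcal P$ on $L^2(\R^n)$ is given by
$$\widehat{e^{-t\mathcal P}f}(\xi)=e^{\Tr(B)t}\exp\Big[-\frac12\int_0^t|Q^{\frac12}e^{\tau B^T}\xi|^{2s}\,d\tau\Big]\widehat f(e^{tB^T}\xi).$$
With $J_tf=f(e^{tB}\cdot)$, a change of variables turns this into $J_Te^{-(T-t)\mathcal P}=e^{A(t,D)-A(T,D)}J_t$. The mild solution of \eqref{eq:control} therefore satisfies
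\begin{equation}\label{eq:duhamel}
J_Tf(T)=e^{-A(T,D)}f_0+\int_0^Te^{A(t,D)-A(T,D)}\one_{\Omega(t)}H(t)\,dt,\qquad H(t)=J_th(t),
\end{equation}
and $h\mapsto H$ is an isomorphism of $L^2((0,T)\times\R^n)$. For bounded operators $F,G$ between Hilbert spaces, the range of $F$ is contained in that of $G$ if and only if $\|F^*\varphi\|\le C\|G^*\varphi\|$ for some $C$ and all $\varphi$ \cite{D}. Hence null-controllability is equivalent to
$$\|e^{-A(T,D)}\varphi\|^2\le C^2\int_0^T\|e^{A(t,D)-A(T,D)}\varphi\|^2_{L^2(\Omega(t))}\,dt,\quad\varphi\in L^2(\R^n).$$
By density we may restrict to $\varphi\in\mathscr E$, and $\varphi\mapsto w=e^{-A(T,D)}\varphi$ is a bijection of $\mathscr E$.
\end{proof}

\subsection{Estimates on the symbol}

\begin{lem}\label{lem:symbol}
\textbf{1.} There is $C>0$ such that for all $t\in[0,T]$ and $\xi,\theta\in\R^n$,
$$|a(t,\xi)-a(t,\theta)|+|A(t,\xi)-A(t,\theta)|\le C|\xi-\theta|^{2s}.$$
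\textbf{2.} For each $t_1>0$ there is $c>0$ such that $A(t,\xi)\geq c|\xi|^{2s}$ for all $t\geq t_1$ and $\xi\in\R^n$.

\noindent\textbf{3.} If $s<1/2$, then for each $\zeta\in\R^n$,
$$\lim_{|\xi|\to+\infty}\ \sup_{0\le t\le T}|A(t,\xi)-A(t,\xi-\zeta)|=0.$$
\end{lem}

\begin{proof}
The first assertion follows from
\begin{equation}\label{eq:subadd}
\big||p|^{2s}-|q|^{2s}\big|\le|p-q|^{2s}.
\end{equation}
The second one holds because $A(t_1,\cdot)$ is continuous, homogeneous of degree $2s$, and positive on the unit sphere by \eqref{eq:kalman}. For the third one, it suffices to consider a sequence such that $|\xi_j|\to+\infty$ and $\xi_j/|\xi_j|\to\theta$. For all but finitely many $t\in[0,T]$ we have $Q^{1/2}e^{-tB^T}\theta\neq0$, so that $|Q^{1/2}e^{-tB^T}\xi_j|\to+\infty$. As $2s<1$, this implies $a(t,\xi_j)-a(t,\xi_j-\zeta)\to0$. These differences are bounded by $C|\zeta|^{2s}$, so they tend to zero in $L^1(0,T)$.
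\end{proof}

\section{Observability estimates in the weakly dissipative regime}\label{sec:obs}

This section proves assertion $(i)$ in Theorems \ref{thm:gcc} and \ref{thm:diff}. Let $0<s<1/2$. After decreasing $r$ in the case of Theorem \ref{thm:gcc}, we are in one of two situations. Either property (a) of Theorem \ref{thm:diff} holds for every $x$, with $Q$ of any rank, or $Q=bb^T$ and every $(x,\xi)$ satisfies (a) or (b). We fix the corresponding $r$ and $R$. No constant depends on $w\in\mathscr E$.

\subsection{Windowed Fourier transforms}
A \emph{window of radius $\rho$} is an even function $g\in C_0^\infty(\R^n)$, supported in $\overline\Ball(0,\rho)$, such that $g\geq0$, $g(0)>0$ and
\begin{equation}\label{eq:window}
\exists\gamma>2s,\ \exists C>0,\ \forall\zeta\in\R^n,\quad|\widehat g(\zeta)|\le Ce^{-|\zeta|^\gamma}.
\end{equation}
Windows of every radius exist because $2s<1$: take a bump function of Gevrey order in $(1,\frac1{2s})$, see \cite[Section 1.3]{H}.

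For a real even function $\psi\in L^2(\R^n)$ and for $F\in\mathscr E$, we set
$$V_\psi F(y,\theta)=\int\psi(x-y)e^{-i\langle\theta,x-y\rangle}F(x)\,dx=\int e^{i\langle y,\xi\rangle}\widehat\psi(\xi-\theta)\widehat F(\xi)\,\dbar\xi.$$
Plancherel's theorem in the variable $\theta$ gives
\begin{equation}\label{eq:pl1}
\int|V_\psi F(y,\theta)|^2\,\dbar\theta=\int\psi(x-y)^2|F(x)|^2\,dx.
\end{equation}
Given a window $g$ and a measurable symbol $m(\theta,\xi)$, we also set
$$W[m](y,\theta)=\int e^{i\langle y,\xi\rangle}\widehat g(\xi-\theta)m(\theta,\xi)\widehat w(\xi)\,\dbar\xi.$$
Plancherel's theorem in the variable $y$ gives
\begin{equation}\label{eq:pl2}
\iint|W[m]|^2\,dy\,\dbar\theta=\int\Big(\int|\widehat g(\zeta)|^2|m(\xi-\zeta,\xi)|^2\,\dbar\zeta\Big)|\widehat w(\xi)|^2\,\dbar\xi.
\end{equation}
We say that $m$ is \emph{negligible} if $|m(\xi-\zeta,\xi)|\le C\langle\zeta\rangle e^{C|\zeta|^{2s}}$ and if, for each fixed $\zeta$, $m(\xi-\zeta,\xi)\to0$ as $|\xi|\to+\infty$. We write $\Rem(w)$ for any quantity of the form $\int\varepsilon(\xi)|\widehat w(\xi)|^2\,\dbar\xi$, where $\varepsilon\geq0$ is bounded, independent of $w$, and tends to zero at infinity. By \eqref{eq:window} and dominated convergence, the right-hand side of \eqref{eq:pl2} is of the form $\Rem(w)$ when $m$ is negligible.

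\subsection{High frequencies}

\begin{prop}\label{prop:high}
There are $N_0,C>0$ such that for all $w\in\mathscr E$,
$$\|w\|\le C\Obs_{r/2}(w)+C\|\pi_{N_0}w\|.$$
\end{prop}

\begin{proof}
It is enough to prove that
\begin{equation}\label{eq:goal}
\|w\|^2\le C\Obs_{r/2}(w)^2+\Rem(w),
\end{equation}
since $\Rem(w)\le\frac12\|w\|^2+C\|\pi_{N_0}w\|^2$ for $N_0$ large. Let $g$ be a window of radius $\rho=r/(8M)$, and let $Y(t)=\Omega_{3r/4}(t)$. By \eqref{eq:incl},
\begin{equation}\label{eq:Y}
\Omega_r(t)+\overline\Ball(0,2\rho)\subset Y(t),\qquad Y(t)+\overline\Ball(0,\rho)\subset\Omega_{r/2}(t).
\end{equation}
The second inclusion and \eqref{eq:pl1} show that
\begin{equation}\label{eq:seen}
\int_0^T\int_{Y(t)}\int|V_gu(t)(y,\theta)|^2\,\dbar\theta\,dy\,dt\le\|g\|^2\Obs_{r/2}(w)^2.
\end{equation}
Let $\chi:\R^n\setminus\{0\}\to[0,1]$ be continuous and homogeneous of degree zero, and let $w_\chi=\chi(D)w$. The symbol $\chi(\theta)-\chi(\xi)$ is negligible.

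\smallskip\noindent\textbf{1. Direct observation.} For $t\in[0,T]$,
$$\chi(\theta)e^{-A(t,\theta)}V_gu(t)-V_gw_\chi=W[m_t],\qquad m_t(\theta,\xi)=\chi(\theta)e^{A(t,\xi)-A(t,\theta)}-\chi(\xi).$$
The symbol $\sup_t|m_t|$ is negligible by Lemma \ref{lem:symbol}. Since $\chi e^{-A}\le1$, we deduce from \eqref{eq:pl2} and \eqref{eq:seen} that
$$\int_0^T\int_{Y(t)}\int|V_gw_\chi|^2\,\dbar\theta\,dy\,dt\le C\Obs_{r/2}(w)^2+\Rem(w).$$
By \eqref{eq:pl1}, this reads
\begin{equation}\label{eq:direct}
\int p_0|w_\chi|^2\,dx\le C\Obs_{r/2}(w)^2+\Rem(w),\qquad p_0(x)=\int_0^T\int_{Y(t)}g(x-y)^2\,dy\,dt.
\end{equation}
If $x$ satisfies (a), the first inclusion in \eqref{eq:Y} gives $p_0(x)\geq r\|g\|^2$. When (a) holds for every $x$, the choice $\chi=1$ therefore proves \eqref{eq:goal}. From now on, $Q=bb^T$.

\smallskip\noindent\textbf{2. The tails of the window.} Fix $\xi_0\in\mathbb S^{n-1}$, and let $t_1,\ldots,t_J$ be the points of $[r,T-r]$ at which $\ell_{\xi_0}$ changes sign. If there is none, then (a) holds for every $x$ and we are done. For $1\le k\le J$, we define
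$$\psi_k=a(t_k,D)g,\qquad Y_k=\bigcap_{|t-t_k|\le r}Y(t),\qquad p_k(x)=\int_{Y_k}\psi_k(x-y)^2\,dy.$$
The set $Y_k$ is closed, and $\psi_k\in L^2(\R^n)$ is real, even and continuous. Since $a(t_k,\xi)=\frac12|\langle b_{t_k},\xi\rangle|^{2s}$, there is $c_s>0$ such that
$$\psi_k(z)=c_s\int_\R\frac{g(z)-g(z+\sigma b_{t_k})}{|\sigma|^{1+2s}}\,d\sigma.$$
As $g\geq0$ and $g(0)>0$, we have $\psi_k(z)<0$ at every point $z$ of the line $\R b_{t_k}$ such that $|z|>\rho$. Each ball of radius $2\rho$ centred on this line contains such a point. The continuous function
$$q_k(\sigma)=\int_{\Ball(\sigma b_{t_k},2\rho)}\psi_k(z)^2\,dz$$
is thus positive on $[-R,R]$. If $(x,\xi_0)$ satisfies (b) with $t_0=t_k$, then $x+\sigma b_{t_k}\in\Omega_r(t)$ for $|t-t_k|\le r$. By \eqref{eq:Y}, $Y_k$ then contains $\Ball(x+\sigma b_{t_k},2\rho)$, whence $p_k(x)\geq q_k(\sigma)$. We have found $c_0>0$ such that
\begin{equation}\label{eq:density}
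p_0+p_1+\ldots+p_J\geq c_0\quad\text{on }\R^n.
\end{equation}

\smallskip\noindent\textbf{3. Observation of the time derivative.} Let $\kappa\in(0,r/2]$ be so small that the inequalities
$$\ell_\theta(t_k-\kappa)\,\ell_\theta(t_k+\kappa)<0,\quad1\le k\le J,$$
hold for $\theta=\xi_0$. They persist for $\theta$ in an open cone $\Gamma$ containing $\xi_0$. We choose $\chi$ vanishing outside $\Gamma$ and equal to $1$ near $\xi_0$.

Fix $k$. For $\theta\in\Gamma$, let $\tau(\theta)$ be the first zero of $\ell_\theta$ in $[t_k-\kappa,t_k+\kappa]$. This function is lower semicontinuous, hence measurable. Take $\beta\in C_0^\infty((-\kappa,\kappa))$ nonnegative with integral $1$, and set
$$\beta_\theta(t)=\langle\theta\rangle^2\beta\big(\langle\theta\rangle^2(t-\tau(\theta))\big),\qquad m(\theta,\xi)=\chi(\theta)\int\beta_\theta(t)\,a(t,\xi)\,e^{A(t,\xi)-A(\tau(\theta),\theta)}\,dt,$$
with $m=0$ for $\theta\notin\Gamma$. The function $\beta_\theta$ is supported in $|t-t_k|<2\kappa\le r$. Since $ae^A=\partial_te^A$, an integration by parts gives
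$$W[m](y,\theta)=-\chi(\theta)e^{-A(\tau(\theta),\theta)}\int\beta_\theta'(t)\,V_gu(t)(y,\theta)\,dt.$$
We have $\|\beta'_\theta\|_{L^2(\R)}=C\langle\theta\rangle^3$. As $\tau(\theta)\geq r/2$, Lemma \ref{lem:symbol} shows that $\langle\theta\rangle^3e^{-A(\tau(\theta),\theta)}$ is bounded. The Cauchy-Schwarz inequality and \eqref{eq:seen} then yield
\begin{equation}\label{eq:seen2}
\int_{Y_k}\int|W[m]|^2\,\dbar\theta\,dy\le C\Obs_{r/2}(w)^2.
\end{equation}

We now compare $W[m]$ with $V_{\psi_k}w_\chi=W[a(t_k,\xi-\theta)\chi(\xi)]$. Write $\zeta=\xi-\theta$. On the support of $\beta_\theta$ we have $|t-\tau(\theta)|\le\kappa\langle\theta\rangle^{-2}$, and $\langle b_{\tau(\theta)},\theta\rangle=0$. Hence
\begin{equation}\label{eq:small}
|\langle b_t,\theta\rangle|+|A(t,\theta)-A(\tau(\theta),\theta)|\le C\langle\theta\rangle^{-1}.
\end{equation}
By \eqref{eq:subadd}, it follows that
$$|a(t,\xi)-a(t_k,\zeta)|\le\frac12\big|\langle b_t,\theta\rangle+\langle b_t-b_{t_k},\zeta\rangle\big|^{2s}\le C\langle\theta\rangle^{-2s}+C_1(\kappa|\zeta|)^{2s},$$
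where $C_1$ does not depend on $\kappa$. In particular $a(t,\xi)\le C\langle\zeta\rangle$. Moreover, by \eqref{eq:small} and Lemma \ref{lem:symbol}, the factor $e^{A(t,\xi)-A(\tau(\theta),\theta)}$ is bounded by $Ce^{C|\zeta|^{2s}}$. For fixed $\zeta$, it tends to $1$ as $|\xi|\to+\infty$, uniformly on the support of $\beta_\theta$. Since $\chi(\theta)-\chi(\xi)$ is negligible, we obtain
$$|m(\theta,\xi)-a(t_k,\zeta)\chi(\xi)|\le C_1(\kappa|\zeta|)^{2s}\chi(\xi)+m'(\theta,\xi),$$
with $m'$ negligible. By \eqref{eq:pl2},
$$\iint|W[m]-V_{\psi_k}w_\chi|^2\,dy\,\dbar\theta\le C_2\kappa^{4s}\|w_\chi\|^2+\Rem(w),\qquad C_2=2C_1^2\int|\widehat g(\zeta)|^2|\zeta|^{4s}\,\dbar\zeta.$$
Together with \eqref{eq:seen2} and \eqref{eq:pl1}, this gives
\begin{equation}\label{eq:diffracted}
\int p_k|w_\chi|^2\,dx\le C\Obs_{r/2}(w)^2+2C_2\kappa^{4s}\|w_\chi\|^2+\Rem(w).
\end{equation}

\smallskip\noindent\textbf{4. Conclusion.} The constants $c_0$, $J$ and $C_2$ do not depend on $\kappa$, so we may assume that $2JC_2\kappa^{4s}\le c_0/2$. Adding \eqref{eq:direct} and the estimates \eqref{eq:diffracted}, and using \eqref{eq:density}, we get
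$$\|\chi(D)w\|^2\le C\Obs_{r/2}(w)^2+\Rem(w).$$
Such a function $\chi$, equal to $1$ near $\xi_0$, exists for every $\xi_0\in\mathbb S^{n-1}$. By compactness, finitely many of them satisfy $\sum\chi^2\geq1$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Low frequencies}

\begin{prop}\label{prop:low}
For every $N>0$, there is $C_N>0$ such that for all $w\in\mathscr E$,
$$\|w\|\le C_N\Obs_{r/2}(w)+C_N\|(1-\pi_N)w\|.$$
\end{prop}

\begin{proof}
Both (a) and (b) imply that, for some $R_1$ independent of $x$, the set $\Omega_r(t)$ meets $\Ball(x,R_1)$ for all $t$ in a set of measure at least $r$. Let $g$ be a window of radius $\rho=\min(r/(8M),1/N)$. Then $\widehat g(\xi)=\int g(x)\cos\langle x,\xi\rangle\,dx>0$ for $|\xi|\le N$. Cover $\Ball(0,R_1)$ by balls $\Ball(z_j,\rho)$, $1\le j\le J$, and set $X_j(t)=\Omega_{3r/4}(t)-z_j$. By \eqref{eq:incl},
\begin{equation}\label{eq:cover}
\forall x\in\R^n,\quad\sum_{j=1}^J\int_0^T\one_{X_j(t)}(x)\,dt\geq r.
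\end{equation}
Let $\eta>0$. The Weierstrass theorem provides complex polynomials $P_j(t,\xi)$ such that
$$\mu_j(t,\xi)=P_j(t,\xi)\widehat g(\xi)e^{i\langle z_j,\xi\rangle}e^{A(t,\xi)}$$
satisfies $|\mu_j-1|\le\eta$ for $t\in[0,T]$ and $|\xi|\le N$. By \eqref{eq:window}, $\mu_j$ is bounded on $[0,T]\times\R^n$. Hence $w_j(t)=\mu_j(t,D)w$ satisfies
$$\|w-w_j(t)\|^2\le\eta^2\|w\|^2+C_\eta\|(1-\pi_N)w\|^2.$$
On the other hand, $w_j(t,x)=\big((P_j(t,D)g)*u(t)\big)(x+z_j)$. For $x\in X_j(t)$, this convolution only involves the values of $u(t)$ on $\overline\Ball(x+z_j,\rho)\subset\Omega_{r/2}(t)$. Young's inequality gives
$$\|w_j(t)\|_{L^2(X_j(t))}\le C_\eta\|u(t)\|_{L^2(\Omega_{r/2}(t))}.$$
We conclude from \eqref{eq:cover} that
$$r\|w\|^2\le\sum_{j=1}^J\int_0^T\|w\|^2_{L^2(X_j(t))}\,dt\le C_\eta\Obs_{r/2}(w)^2+2JT\eta^2\|w\|^2+C_\eta\|(1-\pi_N)w\|^2,$$
and we choose $\eta$ such that $2JT\eta^2\le r/2$.
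\end{proof}

\subsection{Proof of Theorems \ref{thm:gcc}$(i)$ and \ref{thm:diff}$(i)$}
The two propositions cannot be combined directly, since neither remainder is small. We first improve Proposition \ref{prop:high} by applying it to finite differences of $w$. This is a quantitative form of the observation, used in \cite{BLR} for the time variable, that derivatives of invisible solutions are invisible.

Let $\phi$ be the uniform probability density on $\Ball(0,1)$, and let $q=1-\widehat\phi$. There is $c\in(0,1)$ such that
$$c\min(|\xi|^2,1)\le q(\xi)\le|\xi|^2,\quad\xi\in\R^n.$$
Set $N_1=N_0\sqrt{2/c}$, with $N_0$ given by Proposition \ref{prop:high}. For an integer $k\geq1$, choose $0<\lambda\le1/N_1$ such that $k\lambda\le r/(4M)$, and define $\nu_k$ by
$$\widehat{\nu_k}(\xi)=\Big(\frac{q(\lambda\xi)}{2\lambda^2N_0^2}\Big)^k.$$
Then $\nu_k$ is a finite signed measure supported in $\overline\Ball(0,k\lambda)$, and
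$$\widehat{\nu_k}(\xi)\le2^{-k}\ \text{ for }|\xi|\le N_0,\qquad\widehat{\nu_k}(\xi)\geq1\ \text{ for }|\xi|\geq N_1.$$
The function $\nu_k*w$ belongs to $\mathscr E$, and the associated solution is $\nu_k*u(t)$. By \eqref{eq:incl}, we have $\Obs_{r/2}(\nu_k*w)\le C_k\Obs_{r/4}(w)$, where $C_k$ is the total variation of $\nu_k$. Proposition \ref{prop:high} applied to $\nu_k*w$ gives
$$\|(1-\pi_{N_1})w\|\le\|\nu_k*w\|\le CC_k\Obs(w)+C2^{-k}\|w\|,$$
where $C$ and $N_1$ do not depend on $k$. We insert this in Proposition \ref{prop:low} with $N=N_1$, and we choose $k$ such that $C_{N_1}C2^{-k}\le1/2$. This proves \eqref{eq:obs}, and null-controllability follows from Lemma \ref{lem:dual}.\qed

\section{Wave packets and necessary conditions}\label{sec:nec}

In this section, $0<s\le1/2$. We say that $\theta\in\mathbb S^{n-1}$ is \emph{regular} in either of the following cases: $Qe^{-tB^T}\theta\neq0$ for all $t\in[0,T]$; or $Q=bb^T$, and the zeros of $\ell_\theta$ in $[0,T]$ are simple and belong to $(0,T)$. Given a regular $\theta$ and $\kappa>0$, we set $L_t=\R b_t$ if $t$ is at distance less than $\kappa$ from one of these zeros, and $L_t=\{0\}$ otherwise. In the first case, $L_t=\{0\}$ for all $t$.

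\subsection{Partial analyticity of the symbol}

\begin{lem}\label{lem:analytic}
Let $\theta$ be regular and let $\kappa>0$ be small enough. There are $\varepsilon\in(0,1)$ and $\Lambda>0$ with the following property. For all $t\in[0,T]$, all $\xi\in\Ball(\theta,\varepsilon)$ and all unit vectors $\mathbf e\perp L_t$, the function $z\in(-\varepsilon,\varepsilon)\mapsto A(t,\xi+z\mathbf e)$ extends holomorphically to the disc $|z|<\varepsilon$, where it is bounded by $\Lambda$.
\end{lem}

\begin{proof}
For the times $t$ at distance at least $\kappa$ from the zeros, $|Q^{1/2}e^{-tB^T}\theta|$ is bounded below. The functions $a(t,\xi)=\frac12\langle Qe^{-tB^T}\xi,e^{-tB^T}\xi\rangle^s$ then extend holomorphically to a common complex neighbourhood of $\theta$, with a uniform bound. So do their integrals in $t$.

It remains to study, for a simple zero $t_0$ of $\ell_\theta$ and $|t-t_0|\le\kappa$, the integral
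$$I(t,\xi)=\int_{t_0-\kappa}^t|\ell_\xi(t')|^{2s}\,dt'.$$
The map $(t,\xi)\mapsto(\ell_\xi(t),\xi)$ is biholomorphic near $(t_0,\theta)$. Let $(z,\xi)\mapsto(\tau(z,\xi),\xi)$ be its inverse, defined on a polydisc centred at $(0,\theta)$ on which $\partial_z\tau$ is bounded. For $\kappa$ small and $\xi$ real and close to $\theta$, the substitution $z=\ell_\xi(t')$ gives $I(t,\xi)=G(t,\xi)-G(t_0-\kappa,\xi)$, where
$$G(t,\xi)=\ell_\xi(t)|\ell_\xi(t)|^{2s}\int_0^1\sigma^{2s}(\partial_z\tau)(\sigma\ell_\xi(t),\xi)\,d\sigma.$$
The last integral is holomorphic and bounded for $\xi$ near $\theta$, uniformly in $t$. The factor $\ell_\xi(t)|\ell_\xi(t)|^{2s}$ extends holomorphically near $\theta$ when $t=t_0\pm\kappa$, because $\ell_\theta(t_0\pm\kappa)\neq0$. When $|t-t_0|<\kappa$, this factor is bounded, and it does not change if $\xi$ moves in a direction orthogonal to $b_t$. The lemma follows by adding these finitely many contributions.
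\end{proof}

\subsection{Concentrated solutions}

\begin{lem}\label{lem:packet}
Let $\varepsilon$ and $\Lambda$ be as in Lemma \ref{lem:analytic}, and let $\rho>0$. There is a sequence $(w_k)_{k\geq1}$ in $\mathscr E$ such that $\inf_k\|w_k\|>0$ and such that $u_k(t)=e^{A(t,D)}w_k$ satisfies, for all $t\in[0,T]$,
$$\|u_k(t)\|_{L^2(\{\dist(y,L_t)\geq\rho\})}\le C_0\,3^{-k}\exp\Big[\Lambda\Big(\frac{C_0k}{\varepsilon\rho}\Big)^{2s}\Big].$$
The constant $C_0$ depends only on $n$.
\end{lem}

\begin{proof}
We use the classical cutoffs of Ehrenpreis \cite[Section 1.4]{H}. Rescale a fixed smooth probability density supported in $\Ball(0,1)$ by the factor $\varepsilon/(4k)$, and convolve $\one_{\Ball(\theta,\varepsilon/2)}$ with $k$ copies of the result. We obtain $\phi_k\in C_0^\infty(\Ball(\theta,\varepsilon))$, equal to $1$ on $\Ball(\theta,\varepsilon/4)$, such that
$$|\partial_{\mathbf e}^j\phi_k|\le(C_1k/\varepsilon)^j,\quad0\le j\le k,\ |\mathbf e|=1,$$
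with $C_1$ depending only on $n$. For $\lambda>0$, define $\widehat{w_k}(\xi)=\lambda^{-n/2}\phi_k(\xi/\lambda)$. Then $\|w_k\|^2\geq(2\pi)^{-n}|\Ball(0,\varepsilon/4)|$. By homogeneity,
$$\widehat{u_k}(t,\xi)=\lambda^{-n/2}\big(\phi_ke^{\lambda^{2s}A(t,\cdot)}\big)(\xi/\lambda).$$
Let $\mathbf e\perp L_t$ be a unit vector. Lemma \ref{lem:analytic} and Cauchy's inequalities give $|\partial_{\mathbf e}^je^{\lambda^{2s}A(t,\cdot)}|\le(k/\varepsilon)^je^{\Lambda\lambda^{2s}}$ on $\Ball(\theta,\varepsilon)$ for $j\le k$. By Leibniz's formula and Plancherel's theorem,
$$\|\langle\mathbf e,y\rangle^ku_k(t)\|\le|\Ball(0,1)|^{\frac12}\Big(\frac{(C_1+1)k}{\varepsilon\lambda}\Big)^ke^{\Lambda\lambda^{2s}}.$$
If $\dist(y,L_t)\geq\rho$, then $|\langle\mathbf e,y\rangle|\geq\rho/\sqrt n$ for one of the vectors $\mathbf e$ of a given orthonormal basis of $L_t^\perp$. The choice $\lambda=3\sqrt n(C_1+1)k/(\varepsilon\rho)$ proves the lemma.
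\end{proof}

\begin{prop}\label{prop:nec}
Let $0<s<1/2$, and assume that \eqref{eq:control} is null-controllable from $\omega$ in time $T$. Let $\theta$ be regular, let $\kappa>0$ be small enough and let $r>0$. There are $R,\delta>0$ such that for all $x\in\R^n$,
$$\big|\{t\in[0,T]:\exists y\in L_t,\ |y|\le R,\ e^{tB}(x+y)\in\omega_{+r}\}\big|\geq\delta.$$
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:packet} with $\rho=r/M$, and then \eqref{eq:obs} to the translates $w_k(\cdot-x)$. This gives $c>0$ such that
$$\forall k\geq1,\ \forall x\in\R^n,\quad\int_0^T\|u_k(t)\|^2_{L^2(\Omega(t)-x)}\,dt\geq c.$$
As $2s<1$, the bound in Lemma \ref{lem:packet} tends to zero. We fix $k$ such that the region $\dist(y,L_t)\geq\rho$ contributes at most $c/4$ to this integral, for every $x$. Since $u_k\in L^2((0,T)\times\R^n)$, we can then fix $R$ such that the region $|y|\geq R$ contributes at most $c/4$. Let
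$$U_t=\{y\in\Ball(0,R):\dist(y,L_t)<\rho\}.$$
The times $t$ such that $|\Omega(t)\cap(x+U_t)|>0$ thus form a set of measure at least $\delta=c/(2\sup_t\|u_k(t)\|^2)$. At such a time, $\Omega(t)$ has a density point $x+y'$ with $y'\in U_t$. The orthogonal projection $y$ of $y'$ on $L_t$ satisfies $|y|\le R$ and $|e^{tB}(y-y')|<r$. Therefore $e^{tB}(x+y)\in\omega_{+r}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:gcc}$(ii)$ and \ref{thm:diff}$(ii)$}
If $T<T_*$, there is a regular direction for which $L_t=\{0\}$ on $[0,T]$. Proposition \ref{prop:nec} is then exactly Theorem \ref{thm:gcc}$(ii)$.

Now let $Q=bb^T$. The regular directions are dense in $\mathbb S^{n-1}$. This is clear if $n=1$. If $n\geq2$, the vectors $b$ and $Bb$ are independent by \eqref{eq:kalman}, and $\ell_\theta$ has a multiple zero at $t$ if and only if $\theta\in e^{tB^T}\{b,Bb\}^\perp$. The union of these spaces is a smooth image of $\R\times\R^{n-2}$, hence a cone of measure zero. The hyperplanes $b_0^\perp$ and $b_T^\perp$ also have measure zero, which proves the density.

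Let $r>0$. Finitely many balls of radius $r/(2M|b|)$ centred at regular directions cover $\mathbb S^{n-1}$. For each centre $\theta$, we apply Proposition \ref{prop:nec} with $\kappa$ so small that $|\ell_\theta(t)|\le r/2$ whenever $L_t\neq\{0\}$. At these times, $|\ell_\xi(t)|<r$ for every $\xi$ in the ball centred at $\theta$. Moreover, if $y\in L_t$ and $|y|\le R$, then $e^{tB}y=\sigma b$ with $|\sigma|\le MR/|b|$. Each time provided by Proposition \ref{prop:nec} therefore satisfies (a$'$) or (b$'$), with $MR/|b|$ in place of $R$. We conclude by taking the largest $R$ and the smallest $\delta$ among the finitely many centres.\qed

\subsection{Proof of Theorem \ref{thm:crit}}
Let $\Ball(x_0,2\rho)$ be disjoint from $\omega$.

\smallskip\noindent\textbf{1.} Choose a unit vector $\theta$ and $T_1>0$ such that $Qe^{-tB^T}\theta\neq0$ on $[0,T_1]$. For $t\le T_1$, the functions $a(t,\cdot)$ are holomorphic and bounded by some $\Lambda_1$ on a fixed complex neighbourhood of $\theta$. For all $T\le T_1$, the conclusion of Lemma \ref{lem:analytic} thus holds with $L_t=\{0\}$, with $\varepsilon$ independent of $T$, and with $\Lambda=\Lambda_1T$. Take $T$ so small that $\Ball(x_0,\rho)\cap\Omega(t)=\emptyset$ for $t\in[0,T]$ and that $\Lambda_1T(C_0/(\varepsilon\rho))^{2s}\le1$. Since $k^{2s}\le k$, Lemma \ref{lem:packet} gives
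$$\Obs(w_k(\cdot-x_0))\le C(e/3)^k\underset{k\to+\infty}{\longrightarrow}0.$$
Hence \eqref{eq:obs} fails, which proves $(i)$.

\smallskip\noindent\textbf{2.} Under the assumptions of $(ii)$, we have $A(t,\xi)=\alpha(t)|\xi|$, where $\alpha$ is smooth, $\alpha(0)=0$ and $\alpha'>0$. The kernel of $e^{-p|D|}$, $p>0$, is the Poisson kernel
$$\mathcal K(p,y)=c_n\,p\,(p^2+|y|^2)^{-\frac{n+1}2},$$
and this formula defines a harmonic function on $\R^{n+1}\setminus\{0\}$. Suppose that some control drives $f_0$ to zero in time $T$. With the notations of \eqref{eq:duhamel}, set
$$\Phi_0(p,y)=\int\mathcal K(p,y-z)f_0(z)\,dz,\qquad\Phi_1(p,y)=\int_0^T\int_{\Omega(t)}\mathcal K(p-\alpha(t),y-z)H(t,z)\,dz\,dt.$$
Applying $e^{-(p-\alpha(T))|D|}$ to \eqref{eq:duhamel}, we find $\Phi_0+\Phi_1=0$ for $p>\alpha(T)$. The function $\Phi_0$ is harmonic for $p>0$. The function $\Phi_1$ is harmonic on the open set
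$$\mathcal U=\{p<0\}\cup\big\{(\alpha(t),e^{-tB}x):0\le t\le T,\ x\in\Ball(x_0,2\rho)\big\}\cup\{p>\alpha(T)\}.$$
Indeed, $\mathcal U$ contains no point $(\alpha(t),z)$ with $t\in[0,T]$ and $z\in\Omega(t)$, and $\mathcal K$ and its derivatives are $O(|z|^{-n-1})$ at infinity. As $\mathcal U\cap\{p>0\}$ is connected, $\Phi_0=-\Phi_1$ on this set. Letting $p\to0^+$, we see that $f_0=-\Phi_1(0,\cdot)$ almost everywhere on $\Ball(x_0,2\rho)$. So $f_0$ is real-analytic on this ball, and the datum $\one_{\Ball(x_0,\rho)}$ cannot be driven to zero in any time.\qed

\section{Computation of minimal times}\label{sec:times}

\subsection{Proof of Corollary \ref{cor:compact}}
Let $\omega=\R^n\setminus K$. If $T<\min(T(K^\circ),T_*)$, some trajectory stays in $K^\circ$ during $[0,T]$. It then avoids $\omega_{+r}$ for small $r$, and Theorem \ref{thm:gcc}$(ii)$ excludes null-controllability in time $T$.

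For the upper bound, given $T$, fix $\varrho>0$ such that $e^{tB}x\in\omega_{-1}$ for all $t\in[0,T]$ and $|x|\geq\varrho$.

\smallskip\noindent\textbf{1.} Assume that $T>T(K)$. Each trajectory leaves $K$ during $[0,T]$. By continuity, each $x_0$ has a neighbourhood whose trajectories all lie in some $\omega_{-r}$ during a common nontrivial time interval. Since $\overline\Ball(0,\varrho)$ is compact, some $\omega_{-r}$ satisfies the geometric control condition in time $T$, and Theorem \ref{thm:gcc}$(i)$ applies.

\smallskip\noindent\textbf{2.} Assume that $T>T_*$, so that $Q=bb^T$ by Lemma \ref{lem:Tstar}. Choose $r\in(0,1)$ with $T-2r>T_*$. The points $|x|\geq\varrho$ satisfy (a). By Lemma \ref{lem:Tstar}, each $\ell_\xi$ changes sign at some $t_0\in(r,T-r)$. For $|x|<\varrho$ and $\sigma=R=2\varrho M/|b|$, we have $|x+\sigma b_{t_0}|\geq\varrho$, so that (b) holds. Theorem \ref{thm:diff}$(i)$ applies.\qed

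\subsection{The Kolmogorov equation}
In Example \ref{ex:kolm}, the matrix $B$ is nilpotent, so $T_*=+\infty$. The trajectories are $(x+tv,v)$. If $y$ is the centre of a ball missed by $\omega_0$, the trajectory from $(y,0)$ stays at positive distance from $\omega_0\times\R^d$, and the one from $(0,y)$ stays at positive distance from $\R^d\times\omega_0$. Theorem \ref{thm:gcc}$(ii)$ gives the first claim.

Let $d=1$. If $T<2/\alpha$, the distance from the trajectory starting at $(-Tv/2,v)$ to the control set, over $[0,T]$, tends to infinity with $v$. Null-controllability therefore fails. If $T>2/\alpha$, every nonzero trajectory enters the open cone $\{|v|<\alpha|x|\}$ during $[0,T]$. By compactness of the unit circle and homogeneity, the trajectories starting outside any given ball $\Ball(0,\eta)$ spend a time bounded below in some $\omega_{-r}$. For $\eta$ small, the other ones remain in $\Ball(0,1/2)\subset\omega_{-1/2}$. Theorem \ref{thm:gcc}$(i)$ applies.

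\subsection{The Kolmogorov equation with a harmonic force}
In Example \ref{ex:harm}, the origin is a fixed point outside $\omega_{+1/2}$ for each of the three sets. By Theorem \ref{thm:gcc}$(ii)$, their minimal times are at least $T_*$. If $d\geq2$, then $T_*=+\infty$.

If $d=1$, the functions $\ell_\xi$ are multiples of translates of $\sin t$, so $T_*=\pi$, and $b$ points in the direction of $v$. The first set is covered by Corollary \ref{cor:compact}. For $\omega=\{|x|>1\}$, the line $\{x=0\}$ does not meet $\omega_{+1/2}$, and the condition of Theorem \ref{thm:diff}$(ii)$ fails at the origin for every $T$.

Finally, let $\omega=\{|v|>1\}$ and $T>\pi$, and choose $r\le1/2$ with $T-2r>\pi$. The trajectories are circles. Those of radius at least $4$ spend a time at least $2\pi/3$ in $\{|v|\geq2\}=\omega_{-1}$, so they satisfy (a). For the other ones, let $t_0\in(r,T-r)$ be a zero of $\ell_\xi$, and move the position at time $t_0$ along the direction $b$ to the level $v=10$. The trajectory through this new point satisfies $v\geq10\cos\frac12-4\sin\frac12>2$ for $|t-t_0|\le r$. Hence (b) holds, and $T_{\min}(\omega)=\pi$.

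\section{Appendix}

\subsection{About the time $T_*$}
The absence of real eigenvalues is also the condition found by R.~F.~Brammer \cite{Br} for the controllability of $\dot x=Bx+bu$ by nonnegative controls $u$. We give a direct proof of the facts used above.

\begin{lem}\label{lem:Tstar}
The time $T_*$ is finite if and only if $Q$ has rank one and $B$ has no real eigenvalue. In that case, for every $\xi\neq0$, the function $\ell_\xi$ changes sign in each open interval of length greater than $T_*$.
\end{lem}

\begin{proof}
If $\Rank Q\geq2$, the set $\bigcup_{t\in\R}e^{tB^T}\Ker Q$ is a smooth image of a space of dimension at most $n-1$. It has measure zero, so $T_*=+\infty$. If $\xi$ is a real eigenvector of $B^T$, then $Q\xi\neq0$ by \eqref{eq:kalman}, and again $T_*=+\infty$.

Assume that $Q=bb^T$ and that the eigenvalues of $B$, repeated with multiplicity, are $\alpha_j\pm i\beta_j$ with $\beta_j>0$. The entire function $\prod_j(e^{-\pi z/\beta_j}+e^{-\pi\alpha_j/\beta_j})$ is divisible by the characteristic polynomial of $B^T$. Therefore
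$$\prod_j\big(e^{-\pi B^T/\beta_j}+e^{-\pi\alpha_j/\beta_j}I_n\big)=0.$$
Expanding the product, we find a vanishing linear combination, with positive coefficients, of values of $\ell_\xi$ at points of $[0,\sum_j\pi/\beta_j]$. So each $\ell_\xi$ has a zero in this interval, and $T_*\le\sum_j\pi/\beta_j$.

Suppose finally that $\xi\neq0$ and that $\ell_\xi$ does not change sign in $(t_1,t_2)$, where $t_2-t_1>T>T_*$. We may assume that $\ell_\xi\geq0$ there. Set $\xi'=\int_{t_1}^{t_2-T}e^{-\tau B^T}\xi\,d\tau$. As the zeros of $\ell_\xi$ are isolated,
$$\ell_{\xi'}(t)=\int_{t_1}^{t_2-T}\ell_\xi(t+\tau)\,d\tau>0,\quad0\le t\le T.$$
This contradicts $T>T_*$.
\end{proof}

\end{document}
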